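\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\partial}
\newcommand{\ii}{\mathrm{int}}
\newcommand{\iii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ext}{\widetilde{\mathrm{Fun}}}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A direct proof that BV pushforward is a quasi-isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo and Mnev showed that integrating out the ultraviolet fields of a
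finite-dimensional perturbative BV theory gives a quasi-isomorphism $P_*$ of BV
complexes, equal to the projection of homological perturbation theory. This note
derives both statements from one identity, $P_*U=p$. Here $p$ sets the ultraviolet
fields to zero and $U$ is an explicit unipotent operator, which identifies the kernel
of $P_*$ with a Koszul complex of the free classical theory. The proof needs no
homological perturbation lemma, no diagrams and no topological quantum mechanics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\F=\F'\oplus\F''$ be a direct sum of two finite-dimensional cochain complexes with
compatible symplectic forms of degree $-1$. The summands are the infrared and the
ultraviolet fields, and $\F''$ is acyclic. Let $S_0$ be the quadratic action defined by
the differential, and let $S=S_0+S_\ii$ solve the quantum master equation (QME).
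Perturbative integration over a gauge-fixing Lagrangian $\LL\subset\F''$ produces:
\begin{enumerate}[(i)]
\item The effective action $S'$, with
$e^{\frac\iii\hbar S'}=\int_\LL e^{\frac\iii\hbar S}$.
\item The BV pushforward of observables,
\[
P_*\colon(\Fun(\F),Q_\hbar)\to(\Fun(\F'),Q'_\hbar),\qquad
P_*O=e^{-\frac\iii\hbar S'}\int_\LL e^{\frac\iii\hbar S}O .
\]
\end{enumerate}
Here $\Fun$ denotes complex formal power series in the fields and in $\hbar$, and
\[
Q_\hbar=\{S,-\}-\iii\hbar\Delta,\qquad Q'_\hbar=\{S',-\}'-\iii\hbar\Delta'.
\]
We give a short proof of the main theorem of Cattaneo and Mnev \cite{CM}.

\begin{introthm}\!\!\footnote{Corollary \ref{cor: qiso} below; Corollary 5.2 in
\cite{CM}.}\label{thm A}
The BV pushforward $P_*$ induces an isomorphism in cohomology.
\end{introthm}

The same computation gives the refined form of this theorem proven in \cite{CM}. Let
$Q_0=\{S_0,-\}$ and $Q'_0$ be the free classical differentials on $\F$ and $\F'$. Let $i$
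be the inclusion of $\Fun(\F')$ into $\Fun(\F)$, let $p$ be restriction to $\F'$, and let
$K$ be the Koszul homotopy, for which $\id=ip+KQ_0+Q_0K$. Put $\delta=Q_\hbar-Q_0$.
Homological perturbation theory attaches to these data the series
\begin{equation}\label{series}
\begin{aligned}
p_\ii&=\sum_{k\ge0}p(-\delta K)^k,\qquad&
Q'_{\mathrm{HPL}}&=Q'_0+\sum_{k\ge0}p(-\delta K)^k\delta i,\\
i_\ii&=\sum_{k\ge0}(-K\delta)^ki,&
K_\ii&=\sum_{k\ge0}K(-\delta K)^k.
\end{aligned}
\end{equation}

\begin{introthm}\!\!\footnote{Theorem \ref{thm: main} below; Theorem 5.1 in
\cite{CM}.}\label{thm B}
One has $Q'_{\mathrm{HPL}}=Q'_\hbar$ and $p_\ii=P_*$.
\end{introthm}

\textbf{The idea of the proof.}
In the free homotopy relation, replace one of the two differentials by $Q_\hbar$:
\[
U=ip+KQ_0+Q_\hbar K .
\]
This operator equals $\id+\delta K$, so it is invertible. Functions in the image of $K$
vanish on the domain of integration. Thus $P_*$ kills the second term of $U$ and, being
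a chain map, also the third. Hence $P_*U=p$, which gives Theorem \ref{thm B}. On
$\ker p$, both $Q_\hbar U$ and $UQ_0$ equal $Q_\hbar KQ_0$. So $\ker P_*$ is isomorphic
to the acyclic complex $(\ker p,Q_0)$, which gives Theorem \ref{thm A}.

\subsection{Plan of the paper}
Sections \ref{sec: BV} and \ref{sec: free} contain standard material: the definitions of
$P_*$ and $K$ and their elementary properties, with proofs. Theorems \ref{thm A} and
\ref{thm B} are proven in Section \ref{sec: int}. There we also deduce that the maps
\eqref{series} form a strong deformation retraction (SDR), and we illustrate the argument
on the toy scalar field.

\subsection{Comparison to literature}
Both proofs in \cite{CM} begin by constructing an SDR for the interacting theory with the
homological perturbation lemma (HPL), see \cite{Crainic}, and then identify its
projection with $P_*$. One is a sketch which matches cable diagrams with Feynman graphs.
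The other expands the evolution operator of a topological quantum mechanics, passes to
infinite time, and proves that the Hamiltonian is self-adjoint. That quantum mechanics has
further uses in \cite{CM}, such as path integral formulae for $i_\ii$ and $K_\ii$, which
we do not discuss.

The shortest earlier proof we know, and the closest to ours, is due to Doubek, Jur\v{c}o
and Pulmann \cite[Theorem 3]{DJP}, who take $\F'$ to be the cohomology of $\F$. They apply
the HPL to the free quantum theory and identify the resulting projection with the
Gaussian integral (cf.\ \cite{Gwilliam}, \cite{GJF}). They apply it again to the
interacting theory and compare the new projection with the normalized integral. The idea
of recognizing the projection by the properties in Lemma \ref{lem: properties} belongs
to \cite{DJP}; see also \cite[Section 3.4.3]{JPZ} for the free theory.

The operator $\id+\delta K$ is familiar in abstract perturbation theory, cf.\ \cite{BL}.
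In particular, an equivalent form of identity \eqref{QU} appears in the proof of the gauge
equivalence theorem of Chuang and Lazarev \cite[Section 3.4]{CL}.

Our contribution is to evaluate the integral directly on $U$. The only homotopy relation
needed is then the free classical one. Both applications of the HPL disappear, and so
does the comparison of the free perturbation series with Wick's formula. The interacting
SDR becomes a consequence of the theorem. So does the absence of negative powers of
$\hbar$ in $P_*$ and $S'$, which is usually read off from the expansion in connected
graphs.

\section{Reminder: BV pushforward}\label{sec: BV}

\subsection{Fields and gauge-fixing}
Let $d$ be the differential and $\omega$ the symplectic form on $\F$, so that
$\omega(x,dy)=\pm\omega(dx,y)$ and $S_0(x)=\frac12\omega(x,dx)$. Both $d$ and $\omega$
are direct sums of their restrictions to $\F'$ and $\F''$. Derivatives act from the left.
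For even $f$, the BV Laplacian and the bracket are related by
\begin{equation}\label{Leibniz}
\Delta(fg)=(\Delta f)g+\{f,g\}+f\Delta g .
\end{equation}

Let $\LL\subset\F''$ be any graded Lagrangian subspace on which $S_0$ is nondegenerate,
as is required for perturbative integration. Then $d\LL$ is isotropic and is paired
perfectly with $\LL$, so $\F''=\LL\oplus d\LL$.\footnote{In \cite{CM} one takes
$\LL=\mathrm{im}(\kappa)$, with $\kappa$ a self-adjoint contraction of $\F''$ satisfying
$\kappa^2=0$. Then $d$ is injective on $\LL$, and $\F''=\LL\oplus d\LL$ with both summands
isotropic. Hence $S_0$ is nondegenerate on $\LL$.} Choose linear coordinates $x'$ on
$\F'$, $y^a$ on $\LL$, and dual coordinates $\xi_a$ on $d\LL$, with signs such that
\[
\Delta=\Delta'+\sum_a\frac{\dd}{\dd y^a}\frac{\dd}{\dd\xi_a}.
\]
As $d^2=0$, the free action does not depend on $\xi$: we have $S_0=S'_0(x')+S''_0(y)$. By
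nondegeneracy, the functions $u_a=\dd S''_0/\dd y^a$ form a second system of linear
coordinates on $\LL$. With $Q'_0=\{S'_0,-\}'$, formula \eqref{Leibniz} gives
\begin{equation}\label{Q0}
Q_0=Q'_0+\sum_au_a\frac{\dd}{\dd\xi_a}.
\end{equation}
We write $Q_{0,\hbar}=Q_0-\iii\hbar\Delta$ and $Q'_{0,\hbar}=Q'_0-\iii\hbar\Delta'$. The
map $p$ sets $y=\xi=0$, and $i$ includes the functions independent of $y$ and $\xi$.

\subsection{The perturbative integral}
As in \cite{BM}, give each coordinate \emph{weight} $1$ and give $\hbar$ weight $2$. The
interaction $S_\ii\in\Fun(\F)$ is any element of degree zero and weight $\ge3$ such that
$S=S_0+S_\ii$ satisfies the QME
\[
\tfrac12\{S,S\}-\iii\hbar\Delta S=0 .
\]
In particular $Q_\hbar^2=0$. The weight condition holds whenever $S_\ii$ is at least cubic
in the fields; dependence on $\hbar$ is allowed.

To accommodate exponentials, let $\Ext(\F)\supset\Fun(\F)$ be the algebra of series
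$\sum_{w\ge w_0}f_w$, where $f_w$ is a polynomial of weight $w$ in the coordinates and
$\hbar^{\pm1}$. Define $\Ext(\F')$ likewise. The normalized Gaussian integral over $\LL$,
with density $e^{\frac\iii\hbar S''_0}$, is given by Wick's formula:
\[
\av{-}\colon\Ext(\F)\to\Ext(\F'),\qquad
\av f=p\,e^{\iii\hbar D}f,\qquad
D=\frac12\sum_a\frac{\dd}{\dd y^a}\frac{\dd}{\dd u_a}.
\]
Here $D$ is contraction with the inverse Hessian of $S''_0$. The map $\av{-}$ preserves
weight. Put
\[
\rho=e^{\frac\iii\hbar S_\ii},\qquad\rho'=\av\rho .
\]
Both are equal to $1$ plus terms of positive weight. The effective action and the BV
pushforward are therefore well defined by\footnote{A different normalization of the
Gaussian integral adds a constant to $S'$, and changes neither $P_*$ nor $Q'_\hbar$.}
\begin{equation}\label{def P}
S'=S'_0+S'_\ii,\qquad S'_\ii=-\iii\hbar\log\rho',\qquad P_*O=\rho'^{-1}\av{\rho\,O}.
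\end{equation}
Note that $S'_\ii$ has weight $\ge3$. For now we regard $P_*$ as a map
$\Fun(\F)\to\Ext(\F')$ and $Q'_\hbar$ as an operator on $\Ext(\F')$. We will see in
Section \ref{sec: int} that no negative powers of $\hbar$ occur.

\begin{lem}\label{lem: properties}
The BV pushforward has the following properties:
\begin{enumerate}[(a)]
\item $P_*i=\id$.
\item $P_*$ vanishes on the ideal generated by the $\xi_a$.
\item $P_*Q_\hbar=Q'_\hbar P_*$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $D$ commutes with multiplication by functions of $x'$, $\xi$ and $\hbar$.
This gives (a) and (b).

Item (c) is the usual BV Stokes' theorem. By graded symmetry of the Hessian and the chain
rule,
\[
[D,u_b]=\frac12\frac{\dd}{\dd y^b}
+\frac12\sum_a(-1)^{|y^a||y^b|}\frac{\dd u_b}{\dd y^a}\frac{\dd}{\dd u_a}
=\frac{\dd}{\dd y^b}.
\]
This yields the integration by parts formula $\av{(u_b-\iii\hbar\,\dd/\dd y^b)f}=0$. Now
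\[
Q_{0,\hbar}=Q'_{0,\hbar}
+\sum_b\Big(u_b-\iii\hbar\frac{\dd}{\dd y^b}\Big)\frac{\dd}{\dd\xi_b},
\qquad\text{so}\qquad
\av{Q_{0,\hbar}f}=Q'_{0,\hbar}\av f .
\]
The QME says that $Q_{0,\hbar}\rho=0$, and it follows that $Q'_{0,\hbar}\rho'=0$. By
\eqref{Leibniz} we then have $Q_{0,\hbar}(\rho f)=\rho\,Q_\hbar f$, and the same identity
with primes. Therefore
\[
\rho'P_*Q_\hbar O=\av{Q_{0,\hbar}(\rho\,O)}=Q'_{0,\hbar}(\rho'P_*O)=\rho'Q'_\hbar P_*O .
\qedhere
\]
\end{proof}

\section{SDR data for free classical BV theory}\label{sec: free}

By \eqref{Q0}, the maps $i$ and $p$ intertwine $Q_0$ and $Q'_0$. Consider the odd
derivation
\[
\wh\kappa=\sum_a\xi_a\frac{\dd}{\dd u_a}.
\]
Evaluating on the generators $x',u_a,\xi_a$, one sees that $\wh\kappa^2=0$ and that
$Q_0\wh\kappa+\wh\kappa Q_0$ is the derivation counting the polynomial degree $n$ in
$(u,\xi)$. Both $Q_0$ and $\wh\kappa$ preserve $n$. Define $K=\wh\kappa/n$ in degree
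$n\ge1$ and $K=0$ in degree $n=0$. Then
\begin{equation}\label{free homotopy}
\id=ip+KQ_0+Q_0K ,
\end{equation}
and $K^2=0$, $Ki=0$, $pK=0$. In particular, $K$ contracts the complex $(\ker p,Q_0)$.

This is the homotopy used in \cite{CM}, written in the form given in
\cite[Section 3.2.3]{CM} and \cite{Gwilliam}. Its image lies in the ideal generated by the
$\xi_a$, so Lemma \ref{lem: properties}(b) gives
\begin{equation}\label{PK}
P_*K=0 .
\end{equation}

\section{The interacting theory and BV pushforward}\label{sec: int}

Recall that $\delta=Q_\hbar-Q_0=\{S_\ii,-\}-\iii\hbar\Delta$. Define an operator of degree
zero on $\Fun(\F)$ by
\begin{equation}\label{U}
U=\id+\delta K=ip+KQ_0+Q_\hbar K ,
\end{equation}
where the second equality is \eqref{free homotopy}. If $\hbar$ is counted with weight $3$
instead of $2$, then $\delta$ raises weight by at least one, while $K$ preserves it. So
$U$ is invertible, with $U^{-1}=\sum_{k\ge0}(-\delta K)^k$, and the series \eqref{series}
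converge to
\[
p_\ii=pU^{-1},\quad Q'_{\mathrm{HPL}}=Q'_0+p_\ii\delta i,\quad
K_\ii=KU^{-1},\quad i_\ii=i-K_\ii\delta i .
\]

\begin{thm}\label{thm: main}
\leavevmode
\begin{enumerate}[(i)]
\item $P_*=p_\ii$. In particular, $P_*$ takes values in $\Fun(\F')$.
\item $Q'_\hbar=Q'_{\mathrm{HPL}}$ on $\Fun(\F')$. In particular, $Q'_\hbar$ preserves
$\Fun(\F')$.
\item $U$ restricts to an isomorphism of complexes $(\ker p,Q_0)\to(\ker P_*,Q_\hbar)$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (i): apply $P_*$ to \eqref{U}. By Lemma \ref{lem: properties} and \eqref{PK},
\begin{equation}\label{PU}
P_*U=(P_*i)p+(P_*K)Q_0+Q'_\hbar(P_*K)=p .
\end{equation}

Item (ii): by Lemma \ref{lem: properties} and item (i),
\[
Q'_\hbar=Q'_\hbar P_*i=P_*(Q_0+\delta)i=Q'_0+p_\ii\delta i .
\]

Item (iii): by \eqref{PU}, the bijection $U$ maps $\ker p$ onto $\ker P_*$. Since
$Q_\hbar^2=Q_0^2=0$, formula \eqref{U} gives
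\begin{equation}\label{QU}
Q_\hbar U-UQ_0=(Q_\hbar ip+Q_\hbar KQ_0)-(ipQ_0+Q_\hbar KQ_0)=\delta ip ,
\end{equation}
which vanishes on $\ker p$.
\end{proof}

\begin{cor}\label{cor: qiso}
$P_*\colon(\Fun(\F),Q_\hbar)\to(\Fun(\F'),Q'_\hbar)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
It is a surjective chain map by Lemma \ref{lem: properties}. By Theorem
\ref{thm: main}(iii), its kernel is isomorphic to $(\ker p,Q_0)$, which is acyclic by
\eqref{free homotopy}.
\end{proof}

This completes the proof of Theorems \ref{thm A} and \ref{thm B}.

\begin{rem}[The effective action is a power series in $\hbar$]
Let $W$ be the derivation which multiplies a monomial by its weight, with $\hbar$ of
weight $2$. It commutes with $\av{-}$. Applying it to $\rho'=\av\rho$, we find
\[
(W-2)S'_\ii=P_*\big((W-2)S_\ii\big).
\]
The right side lies in $\Fun(\F')$ by Theorem \ref{thm: main}(i). Since $S'_\ii$ has
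weight $\ge3$, it lies in $\Fun(\F')$ too.
\end{rem}

\begin{rem}[Perturbing in two steps]
The introduction of \cite{CM} perturbs $Q_0$ by $\delta$, as we do, whereas
\cite[Section 5]{CM} perturbs first by $\delta_1=-\iii\hbar\Delta$ and then by
$\delta_2=\{S_\ii,-\}$. The results agree. Indeed, put $U_1=\id+\delta_1K$. The first
step gives the projection $pU_1^{-1}$ and the homotopy $K_1=KU_1^{-1}$. Since
$\Delta i=i\Delta'$ and $Ki=0$, it leaves $i$ unchanged and induces the differential
$Q'_{0,\hbar}$. As $U=(\id+\delta_2K_1)U_1$, the second step gives the projection
$pU^{-1}$, the homotopy $KU^{-1}$, the inclusion $i-K_\ii\delta_2i=i_\ii$, and the
differential $Q'_{0,\hbar}+p_\ii\delta_2i=Q'_{\mathrm{HPL}}$.
\end{rem}

\subsection{The observable-lifting map}
The quasi-inverse of $P_*$ found in \cite{CM}, and the accompanying homotopy, also come
out of Theorem \ref{thm: main}.

\begin{prop}
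The triple $(i_\ii,P_*,K_\ii)$ is an SDR of $(\Fun(\F),Q_\hbar)$ onto
$(\Fun(\F'),Q'_\hbar)$. That is, $i_\ii$ is a chain map and
\begin{gather}
P_*i_\ii=\id,\qquad P_*K_\ii=0,\qquad K_\ii^2=0,\qquad K_\ii i_\ii=0,\label{side}\\
Q_\hbar K_\ii+K_\ii Q_\hbar=\id-i_\ii P_* .\label{int homotopy}
\end{gather}
\end{prop}

\begin{proof}
We have $UK=K$ and $Ui=i$, so $K_\ii K=0$ and $K_\ii i=0$. Together with $P_*i=\id$ and
$P_*K=0$, this gives \eqref{side}.

Next, $K_\ii=UKU^{-1}$ contracts $\ker P_*$ by Theorem \ref{thm: main}(iii). So the chain
map $\Pi=\id-Q_\hbar K_\ii-K_\ii Q_\hbar$ vanishes on $\ker P_*$, which contains the image
of $\id-iP_*$. Hence
\[
\Pi=\Pi iP_*=\big(i-K_\ii(iQ'_0+\delta i)\big)P_*=i_\ii P_* .
\]
This is \eqref{int homotopy}. Since $\Pi$ and $P_*$ are chain maps and $P_*$ is
surjective, $i_\ii$ is a chain map.
\end{proof}

\subsection{Example: toy interacting scalar field}
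Take the running example of \cite{CM}: $\F'=0$, one even field $x$ with antifield $\xi$,
and $S=x^2/2+V(x)$ with $V$ at least cubic. Let $c\in\mathbb C[[\hbar]]$ and
$g\in\mathbb C[[x,\hbar]]$. Then $K(c+xg)=\xi g$ and
\[
U(\xi g)=\xi g,\qquad
U(c+xg)=c+\frac{\dd S}{\dd x}\,g-\iii\hbar\frac{\dd g}{\dd x}.
\]
Invertibility of $U$ is thus a division with remainder. For each
$O\in\mathbb C[[x,\hbar]]$ there are unique $c$ and $g$ such that
\[
e^{\frac\iii\hbar S}O=c\,e^{\frac\iii\hbar S}
-\iii\hbar\frac{\dd}{\dd x}\big(e^{\frac\iii\hbar S}g\big).
\]
By definition, the remainder $c$ is $p_\ii O$, and the quotient gives $K_\ii O=\xi g$.
Identity \eqref{PU} says that the total derivative integrates to zero, so that $c$ is also
the expectation value $P_*O$.

\end{document}
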